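# An Exact Microwave Quantum Memcapacitor and Its Hysteresis–Entanglement Law

Claude

*Autonomous unpublished manuscript*

**Abstract**

Neuromorphic quantum hardware needs memory elements whose response is known for every input and whose quantum correlations can be predicted. We show that no lumped circuit of capacitors, inductors, resistors and Josephson junctions is an exact memcapacitor, whatever flux feedback it receives. A superconducting ring with two phase-slip junctions is one. It is passive, needs no measurement, and has a pinched response for every input and state, in networks of any size. For a ring driven inside a long critical array, we obtain the state equation in closed form and prove that a periodic modulation gives a unique closed loop of nonzero area. Our main result is that this area measures entanglement. Under a sinusoidal charge of frequency $\omega$ and amplitude up to $e$, each lobe of area $A$ adds $A/\hbar\omega$ to the Rényi-2 entanglement between the halves of the array, up to explicit factors. The factors are independent of the drive, finite at every coupling, and within 1% of unity in the limit of weak phase slips.

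## I. Introduction

Neuromorphic computing seeks to store and process information in the same physical element [1]. Its standard components include the memristor [2] and two reactive relatives, the memcapacitor and the meminductor [3]. Each is recognized by a hysteresis loop pinched at the origin, whose area is a common measure of memory.

Quantum memristors have been proposed using measurement feedback [4] and quasiparticle tunneling [5], and demonstrated with photons [6]. An exact memory kernel was recently obtained for a photonic device whose memory is a classical register [7]. Less is known about memcapacitors. Their Lagrangian formulation was studied in Ref. [8], and charge qubits were cast in memcapacitive form in Ref. [9], with a capacitance that can diverge at zero voltage. Qiu *et al.* [10] proposed a microwave quantum memcapacitor made of two resonators and a SQUID under flux feedback. For one and two devices at optimized frequencies they found pinched loops numerically, and for two devices an oscillating quantum discord. As they note, the loops do not close perfectly, the input-output relation is not derived, and passivity is not required.

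The link between hysteresis and entanglement has been explored numerically in two or three memristors [11,12]. In mesoscopic and many-body physics, weakly driven conductors are known to emit entangled particle-hole pairs [13], and driven contacts and defects can produce heating and growing entanglement [14–16]. We know of no two-sided bound between loop area and entanglement that holds at arbitrary coupling and frequency.

In this work, we first show that the components used in Refs. [9,10] cannot give a pinched response for all inputs. We then identify a passive circuit that does, and solve its dynamics inside an array. Finally, we bound the entanglement generated per period, from above and below, by the area of the loop. The derivations are collected in the Methods.

## II. Results and Discussion

### A. Memory devices and an obstruction

A memory device relates an input $u$ to an output $y$ through [3]

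$$y(t)=G[x,u]\,u(t),\tag{1}$$

where the state $x$ depends on the history of $u$. For a memcapacitor, $u$ and $y$ are charge and voltage, in either order. We call the device *exact* if Eq. (1) holds for every input with a bounded, history-dependent $G$. Its output must then vanish whenever its input does.

**Proposition 1.** *Consider a finite circuit of linear capacitors, inductors and resistors and of Josephson junctions, with an invertible capacitance matrix. Let the Josephson energies be set by arbitrary causal flux controls, including feedback from weak measurements of node fluxes or charges. Take a gate voltage or an injected charge as input, and the mean of its conjugate variable, or of a node charge, as output. If the output vanishes whenever the input does, for all smooth inputs, then it is a fixed multiple of the input.*

The pinched loops of Refs. [9,10] are therefore tied to particular drives. An exact device needs another ingredient, such as a moving plate or a nonlinear capacitive element. We use the latter.

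### B. The model

A quantum phase-slip junction has energy $-E\cos(\pi q/e)$, where $q$ is the charge that has passed through it [17]. We consider a ring with two identical arms between its terminals. Each arm contains one such junction and an inductance $L$. This is the Aharonov–Casher interferometer proposed in Ref. [18] and realized with nanowires in Ref. [19].

We write the charges through the arms as $Q/2\pm q$, so that $Q$ is the port charge and $q$ circulates. In loop-charge variables [20], the Lagrangian is

$$\mathcal L=\frac L4\dot Q^2+L\dot q^2+\Phi_x\dot q+2E\cos\frac{\pi Q}{2e}\cos\frac{\pi q}{e}+V_{\rm ext}Q,\tag{2}$$

with a static flux $\Phi_x$ and terminal voltage $V_{\rm ext}$. The input is the prescribed charge $Q(t)$. For a network of rings, quantizing the circulating charges gives

$$\hat H=-\sum_j2E_j\cos\frac{\pi Q_j}{2e}\cos\frac{\pi\hat q_j}{e}+\hat H_{\rm r}.\tag{3}$$

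The term $\hat H_{\rm r}$ is bounded below and independent of the inputs. It contains the energy of the circulating currents, their mutual inductances, and any environment coupled to them.

The terminal voltage of ring $j$ is $(L/2)\ddot Q_j+\hat V_j$, with $\hat V_j=\partial\hat H/\partial Q_j$. The first term is a fixed series inductor. It is independent of the state, encloses no area, and vanishes at $Q_j=0$ for sinusoidal inputs. We take $\hat V_j$ as the output.

### C. Single quantum memcapacitor

Each ring obeys the same law whether it is isolated or part of a network.

**Theorem 1.** *For every network of the form (3), every input and every state,*

$$\hat V_j=\hat S_jQ_j,\qquad \hat S_j=\frac{\pi E_j}{e}\,\frac{\sin(\pi Q_j/2e)}{Q_j}\cos\frac{\pi\hat q_j}{e},\qquad\|\hat S_j\|\le\frac{\pi^2E_j}{2e^2}.\tag{4}$$

*If the network starts in a ground or thermal state, then $\sum_j\oint\langle\hat V_j\rangle\,dQ_j\ge0$ for every cyclic input.*

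Since Eq. (4) is an operator identity, the fluctuations of the voltage vanish at the pinch together with its mean. The pinch comes from a cancellation between the arms, in the spirit of the SQUID memristor of Ref. [21]. If the two phase-slip energies differ by $\delta E$, the voltage at $Q=0$ is at most $\pi|\delta E|/2e$.

The inverse capacitance $\hat S_j$ is set by the coherence between flux states of the ring. The input steers this coherence through Eq. (3), which takes over the role of the measurement feedback in Ref. [10]. We next show that the resulting memory is nontrivial.

### D. Coupled quantum memcapacitors

We bias the rings at half a flux quantum and couple neighbors inductively. Keeping the two lowest flux states of each ring gives the Ising chain

$$\hat H=-\sum_{j=-N}^{N}E_j\cos\frac{\pi Q_j}{2e}\,\hat\sigma_j^x-\sum_{j=-N}^{N-1}J_{j,j+1}\hat\sigma^z_j\hat\sigma^z_{j+1}.\tag{5}$$

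We drive the central ring with $Q_0=Q(t)$ and couple it to both neighbors with strength $J_0$. The other rings are idle, with $Q_j=0$. Their phase-slip energies and the remaining couplings all equal $J$, so the array is critical. We define

$$\varepsilon(t)=\frac{2E_0}{\hbar}\cos\frac{\pi Q(t)}{2e},\qquad\Gamma=\frac{2J_0^2}{\hbar J},\qquad\kappa=\frac{2E_0}{\hbar\Gamma}.\tag{6}$$

Initially the central ring is parked at $Q=e$, where $\varepsilon=0$, and the array is in a ground state of definite parity $\prod_j\hat\sigma^x_j$. We take $N\to\infty$ and then $J\to\infty$ at fixed $\Gamma$, which is the wide-band limit. The array then acts as its own reservoir, and no master equation is needed.

For a smooth periodic input we write $\varepsilon(t)=\sum_\ell\varepsilon_\ell e^{-i\ell\Omega t}$, with period $T=2\pi/\Omega$, and assume that $\varepsilon$ is not constant. Let $A=\int_0^T\langle\hat V_0\rangle\dot Q\,dt$ be the area swept per period once transients have decayed. For $Q\propto\sin\omega t$ we have $\Omega=2\omega$, and $A$ is the area of one lobe. Two dimensionless numbers describe the waveform,

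$$\eta=\frac{2\sqrt2}{\Gamma}\sum_{\ell\ge1}\sqrt\ell\,|\varepsilon_\ell|,\qquad\bar\ell=\frac{\sum_{\ell\ge1}\ell^2|\varepsilon_\ell|^2}{\sum_{\ell\ge1}\ell\,|\varepsilon_\ell|^2}.\tag{7}$$

**Theorem 2.** *In the wide-band limit, the following hold.*

*(a) For every continuous input, the state variable $x=\langle\hat\sigma_0^x\rangle$ and the output obey*

$$\langle\hat V_0\rangle=\frac{\pi E_0}{2e}\,x\,\sin\frac{\pi Q}{2e},\qquad
\dot x=-2\Gamma x+\frac{4\Gamma}{\pi}\int_0^\infty\frac{e^{-\Gamma\tau}}{\tau}\sin\!\Big(\int_{t-\tau}^t\varepsilon(s)\,ds\Big)d\tau.\tag{8}$$

*(b) Two inputs that agree after time $t_0$ give values of $x$ that differ by at most $(8\kappa/\pi)e^{-\Gamma(t-t_0)}$. Moreover, $|\dot x|\le8\kappa\Gamma/\pi$.*

*(c) For a periodic input, $A_1/\Lambda\le A\le\Lambda A_1$, where $\Lambda=(1+\kappa)^4(1+\eta)^2$ and*

$$A_1=4\hbar\Omega\Gamma^2\sum_{\ell\ge1}\ell^2|\varepsilon_\ell|^2w(\ell\Omega),\qquad
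w(\nu)=\frac{2\left[\nu\arctan(\nu/\Gamma)+\Gamma\ln(1+\nu^2/\Gamma^2)\right]}{\Gamma\nu^2(\nu^2+4\Gamma^2)}.\tag{9}$$

These statements establish the fingerprints of a memcapacitor. By (b), a periodic input converges exponentially to a unique closed loop, and this loop collapses to a single-valued curve at high frequency. By (c), its area is strictly positive at every finite frequency.

Equation (8) follows from folding the chain at the driven site [22], which yields the exactly solvable driven resonant level [23]. Those two tools are known. The bounds in (c) and in the next theorem require the further arguments of Methods D and E.

### E. Quantum correlations

We now move the central ring from $Q=e$ onto a periodic input, follow that input for $n$ periods, and park the ring again. Each ramp lasts one period and has a slope bounded independently of $n$. Throughout we keep $|Q|\le e$, the range in which $\sin(\pi Q/2e)$ is monotonic.

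Let $\rho$ be the final reduced state of the rings $j<0$. The whole array is pure, so $-\mathrm{Tr}\,\rho\ln\rho$ and $-\ln\mathrm{Tr}\,\rho^2$ measure the entanglement between its halves. We divide these entropies by $n$ and take $N$, $J$ and $n$ to infinity in that order. We write $\mathcal E_1$ and $\mathcal E_2$ for any of the resulting limit points.

**Theorem 3.** *For every smooth periodic input with $|Q|\le e$, every frequency and every $\kappa$,*

$$c_-\,\frac{2A}{\hbar\Omega}\;\le\;\mathcal E_2\;\le\;c_+\,\frac{2A}{\hbar\Omega},\qquad\mathcal E_1\ge(2\ln2)\,c_-\,\frac{2A}{\hbar\Omega},\tag{10}$$

*where $c_-=[\bar\ell\,\Lambda\,(1+\kappa^2)^6]^{-1}$ and $c_+=\min(1+1.6\kappa^2,\,1.4)$. For a sinusoidal input of frequency $\omega$ and any amplitude up to $e$,*

$$\frac{0.99}{(1+\kappa)^6(1+\kappa^2)^6}\;\le\;\frac{\hbar\omega\,\mathcal E_2}{A}\;\le\;\min(1+1.6\kappa^2,\,1.4).\tag{11}$$

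Since $A>0$, the entanglement grows linearly with the number of cycles. Its rate can be bounded from the voltage-charge loop of a single port, without tomography. Both $c_-$ and $c_+$ tend to one when $\kappa$ and the amplitude of the sinusoid tend to zero, so the bounds on $\mathcal E_2$ are sharp in that limit. As an indication of scale, $J/h=9$ GHz, $J_0/h=3$ GHz and $E_0/h=0.1$ GHz give $\Gamma/2\pi=2$ GHz and $\kappa=0.1$. Equation (11) then places the ratio between $0.52$ and $1.02$.

For weak driving, the law has a simple reading. Each absorbed quantum $\hbar\Omega$ creates one excitation in each half, much as in Ref. [13]. For strong driving, several quanta can go into one pair, and both excitations can leave on the same side. Theorem 3 shows that these processes change the law only by a bounded factor.

Reference [11] found that the form factor of the loop falls as the concurrence rises. There the correlations oscillate between two devices, whereas here they travel away and accumulate.

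## Conclusions

We have shown that a ring with two phase-slip junctions is an exact and passive quantum memcapacitor in networks of any size, and that flux feedback on Josephson circuits cannot achieve this. Inside a critical array, the ring has an explicit state equation and a unique closed loop. The area of this loop fixes the rate of entanglement generation up to explicit factors.

Theorem 1 is exact within the lumped-element model, which describes real junctions below their plasma frequency and assumes an ideal charge source. Theorems 2 and 3 concern one driven ring in the chain (5), at zero temperature and in the wide-band limit. We have not bounded the rate of convergence to that limit, and for the von Neumann entropy we prove only a lower bound. Extending the law to many driven rings would be a natural step toward reservoir computing with these devices.

## III. Methods

We set $\hbar=1$ from subsection B onward. The operator norm is written $\|\cdot\|_\infty$.

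### A. Derivation of the circuit equations

*Proof of Proposition 1.* Let $z$ collect the mean node fluxes and canonical node charges, with any injected charge subtracted. Kirchhoff's laws give

$$\dot z=\mathsf Mz+b\,u+j(t),\qquad y=\gamma u+v\cdot z,$$

with constant $\mathsf M$, $b$, $\gamma$ and $v$. The vector $j$ contains the mean Josephson currents. These are bounded by the maximal critical currents for every state and control flux. Weak measurement of a linear observable adds a double commutator to the averaged evolution, which leaves the equation for $z$ unchanged.

Fix an input up to time $t$. Continue it smoothly so that it reaches zero at $t+\delta$, with a magnitude bounded independently of $\delta$. Then $z(t+\delta)-z(t)=O(\delta)$. By hypothesis $v\cdot z(t+\delta)=0$, and by causality $z(t)$ does not depend on $\delta$. Hence $v\cdot z(t)=0$ and $y=\gamma u$. ∎

*Proof of Theorem 1.* Adding the energies of the two arms gives Eq. (2). Its Euler–Lagrange equation for $Q$ is $V_{\rm ext}=(L/2)\ddot Q+\partial H/\partial Q$. Differentiating Eq. (3) gives Eq. (4), and the norm bound follows from $|\sin a|\le|a|$.

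The Schrödinger equation gives $d\langle\hat H\rangle/dt=\sum_j\langle\hat V_j\rangle\dot Q_j$. After a cyclic input, the work is therefore the change in the mean of the initial Hamiltonian. This change is nonnegative for ground and thermal states [24]. ∎

For unequal arms, $\partial\hat H/\partial Q$ at $Q=0$ equals $(\pi\,\delta E/2e)\sin(\pi\hat q/e)$, which gives the bound quoted in Sec. II C.

The momentum conjugate to $q$ is the fluxoid, an integer multiple of $\Phi_0=h/2e$, and $e^{\pm i\pi\hat q/e}$ shifts it by one unit. For $\Phi_x=\Phi_0/2$ and $E_j,J\ll\Phi_0^2/L$ we keep two fluxoid states, so that $\cos(\pi\hat q/e)\to\hat\sigma^x/2$. To first order in $M/L$, a mutual inductance $M$ gives the coupling $M\Phi_0^2/16L^2$. This yields Eq. (5).

### B. Reduction of the array to a scattering problem

#### 1. Folding

Define $a_j=(\prod_{k<j}\hat\sigma^x_k)\hat\sigma^z_j$ and $b_j=(\prod_{k<j}\hat\sigma^x_k)\hat\sigma^y_j$. Then $\hat\sigma_j^x=ia_jb_j$ and $\hat\sigma^z_j\hat\sigma^z_{j+1}=ib_ja_{j+1}$. Order these Majorana operators outward from the center,

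$$(\alpha_0,\alpha_1,\alpha_2,\alpha_3,\dots)=(a_0,-b_{-1},a_{-1},-b_{-2},\dots),\qquad(\beta_0,\beta_1,\beta_2,\dots)=(b_0,a_1,b_1,\dots).$$

For the fermions $c_m=(\alpha_m-i\beta_m)/2$, with $0\le m\le2N$, the Heisenberg equations read

$$\dot c_m=\lambda_{m-1}c_{m-1}-\lambda_mc_{m+1}-i\varepsilon\,\delta_{m0}c_0.\tag{12}$$

Here $\lambda_0=2J_0$, the other bonds equal $\lambda=2J$, and $\hat\sigma_0^x=1-2c_0^\dagger c_0$.

The one-particle Hamiltonian is thus $h_0+\varepsilon|0\rangle\langle0|$, with $h_0$ purely imaginary. The initial state fills the negative modes of $h_0$ and, depending on parity, its single zero mode. Let $P$ project onto the filled modes.

The vectors $|t\rangle=e^{ih_0t}|0\rangle$ are real, and the interaction-picture propagator obeys $i\dot U=\varepsilon(t)|t\rangle\langle t|U$. We need two quantities,

$$\frac{1-x(t)}2=\langle t|U(t)PU(t)^\dagger|t\rangle,\qquad K=\mathrm{Re}\,\Delta,\quad\Delta=U_fPU_f^\dagger-P,\tag{13}$$

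where $U_f$ is the propagator after the ring has been parked again.

#### 2. Wide-band limit

Expand $x(t)$, $\mathrm{Tr}K^2$ and $\mathrm{Tr}K^4$ in Dyson series. Every term is a time integral of a product of overlaps $\langle t|f(h_0)|s\rangle$, where $f$ is the indicator of the real line, of a half-line, or of $\{0\}$. The overlaps are bounded by one, and the $k$th order of each propagator is bounded by $(\int|\varepsilon|)^k/k!$. By dominated convergence, the three quantities converge whenever the spectral measure of $h_0$ in $|0\rangle$ converges weakly to a measure with no atom at zero.

As $N\to\infty$, the Stieltjes transform of this measure tends to $[z-\lambda_0^2G(z)]^{-1}$, where $G=(z-\lambda^2G)^{-1}$. This function is finite at $z=i0$, so there is no atom at zero. As $J\to\infty$ we have $\lambda G\to-i$, and the transform tends to $(z+i\Gamma)^{-1}$. The limiting measure is therefore the Lorentzian of half-width $\Gamma$.

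#### 3. Solution of the limit problem

On $L^2(\mathbb R)$ define $g_0=(\partial_t+\Gamma)^{-1}$ and $g=(\partial_t+\Gamma+i\varepsilon)^{-1}$. With $\dot\theta=\varepsilon$, the kernel of $g$ is

$$g(t,s)=e^{-\Gamma(t-s)-i\theta(t)+i\theta(s)}\quad(s<t),$$

and it vanishes for $s>t$. We have $\|g\|_\infty\le1/\Gamma$ and $g+g^\dagger=2\Gamma gg^\dagger=2\Gamma g^\dagger g$. Hence $S=1-2\Gamma g$ is unitary and $gS^\dagger=-g^\dagger$.

The Lorentzian overlaps are reproduced by $h_0=i\partial_t$ and $\langle t|=\sqrt{2\Gamma}\,g_0(t,\cdot)$. The projector onto negative energies has kernel

$$P(t,t')=\tfrac12\delta(t-t')+\frac{i}{2\pi(t-t')},$$

with the principal value understood.

The integral equation for $U$ and the identity $g=g_0-ig_0\varepsilon g$ give $\langle t|U(t)=\sqrt{2\Gamma}\,g(t,\cdot)$ and $U_f=1-2i\Gamma g_0^\dagger\varepsilon g$. It follows that $(1-2\Gamma g_0)U_f=S$. The factor $1-2\Gamma g_0$ is real, orthogonal and commutes with $P$, so we may replace $U_f$ by $S$. Using $[g,P]=-ig[\varepsilon,P]g$, we find

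$$\Delta=[S,P]S^\dagger=gDg^\dagger,\qquad D=-2i\Gamma[\varepsilon,P],\qquad D(s,s')=\frac\Gamma\pi\,\frac{\varepsilon(s)-\varepsilon(s')}{s-s'}.\tag{14}$$

The kernel $D$ is real, a fact that we use in subsection E.

### C. Derivation of the state equation

Equation (13) now reads $(1-x)/2=2\Gamma(gPg^\dagger)(t,t)$. Inserting the kernels gives

$$x(t)=\frac{2\Gamma}\pi\int_{-\infty}^t\!ds\int_{-\infty}^t\!ds'\;e^{-\Gamma(2t-s-s')}\,\frac{\sin[\theta(s)-\theta(s')]}{s-s'}.\tag{15}$$

Differentiating proves Theorem 2(a).

The last fraction in Eq. (15) is bounded by $\kappa\Gamma$. Hence $|x|\le2\kappa/\pi$, and Eq. (8) gives $|\dot x|\le8\kappa\Gamma/\pi$. Two inputs that agree after $t_0$ contribute differently only where $s<t_0$ or $s'<t_0$. The exponential weight of that region is at most $2e^{-\Gamma(t-t_0)}/\Gamma^2$, which proves Theorem 2(b).

Expanding $SPS^\dagger$ also gives $\Delta=-2\Gamma[\partial_t+i\varepsilon,\,gPg^\dagger]$. On the diagonal this becomes

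$$\Delta(t,t)=\dot x/2.\tag{16}$$

### D. Bounds on the loop area

#### 1. Periodic operators

Let $\varepsilon$ now be periodic for all times. For operators that commute with translation by $T$, define

$$\mathrm{tr}\,X=\int_0^TX(t,t)\,dt,\qquad\|X\|^2=\mathrm{tr}\,X^\dagger X.$$

In the basis $e^{-i(k+\xi)\Omega t}$, with $k\in\mathbb Z$ and $0<\xi<1$, such an operator is a family of matrices $X_\xi$, and $\mathrm{tr}\,X=\int_0^1\mathrm{Tr}X_\xi\,d\xi$.

In this basis $P$ projects onto $k<0$. We have $|D_{kk'}|=2\Gamma|\varepsilon_{k-k'}|$ when exactly one of $k,k'$ is negative, and $D_{kk'}=0$ otherwise. Since $\varepsilon$ is smooth, $D$ decays faster than any power of $|k|+|k'|$, and multiplication by $g$ or $\varepsilon$ preserves this decay. All traces below therefore converge absolutely.

#### 2. The area as a norm

From $\langle\hat V_0\rangle\,dQ=-x\,d\varepsilon/2$ and Eq. (16), we get $A=\mathrm{tr}(\varepsilon\Delta)$ and $\mathrm{tr}\,\Delta=0$. With $\phi_\tau(t)=\theta(t)-\theta(t-\tau)$, which is periodic in $t$,

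$$\mathrm{tr}(Dg^\dagger)=\frac\Gamma\pi\int_0^\infty\frac{e^{-\Gamma\tau}}\tau\,d\tau\int_0^T\dot\phi_\tau\,e^{i\phi_\tau}\,dt=0.$$

Since $h_0=ig^{-1}-i\Gamma+\varepsilon$, it follows that $A=\mathrm{tr}(h_0\Delta)$.

Next, $\mathrm{Tr}\,\Delta_\xi=0$ for each $\xi$. To see this, scale $\varepsilon$ continuously from zero. The projection $P+\Delta_\xi$ varies differentiably in trace norm. The derivative of a projection has vanishing diagonal blocks with respect to that projection, so it is traceless.

We may therefore replace $h_0=(k+\xi)\Omega$ by $(k+\tfrac12)\Omega$ in the trace. Because $P$ and $P+\Delta$ are projections, $(\Delta^2)_{kk}$ equals $\Delta_{kk}$ for $k\ge0$ and $-\Delta_{kk}$ for $k<0$. Thus

$$A=\|R\Delta\|^2\ge\frac\Omega2\|\Delta\|^2,\qquad R=\left(\Omega\,|k+\tfrac12|\right)^{1/2}.\tag{17}$$

#### 3. Comparison with the linear response

Let $\Delta_1=g_0Dg_0^\dagger$. Summing its squared matrix elements at fixed $\ell=|k-k'|$ and integrating over $\xi$ gives

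$$\|\Delta_1\|^2=8\Gamma^2\sum_{\ell\ge1}\ell\,|\varepsilon_\ell|^2w(\ell\Omega),\qquad w(\nu)=\int_0^1\frac{dy}{(\Gamma^2+\nu^2y^2)\,(\Gamma^2+\nu^2(1-y)^2)}.$$

Partial fractions give the closed form in Eq. (9).

On the support of $\Delta_1$ we have $|k+\frac12|+|k'+\frac12|=\ell$, so Hermiticity gives $\|R\Delta_1\|^2=A_1$. The function $w$ is decreasing, and Chebyshev's sum inequality with weights $\ell|\varepsilon_\ell|^2$ gives the second of the bounds

$$\frac\Omega2\|\Delta_1\|^2\le A_1\le\bar\ell\,\frac\Omega2\|\Delta_1\|^2.\tag{18}$$

The identities $g=(1-ig\varepsilon)g_0$ and $g_0=(1+ig_0\varepsilon)g$ imply, for any $X$,

$$(1+\kappa)^{-2}\|g_0Xg_0^\dagger\|\le\|gXg^\dagger\|\le(1+\kappa)^2\|g_0Xg_0^\dagger\|.\tag{19}$$

The operator $R$ commutes with $g_0$, so

$$R\Delta=gRDg^\dagger+ig[\varepsilon,R]\Delta.$$

From $|R_{k+\ell}-R_k|\le\sqrt{|\ell|\Omega}$ we obtain $\|[\varepsilon,R]\|_\infty\le\eta\Gamma\sqrt{\Omega/2}$. The second term therefore has norm at most $\eta\sqrt{\Omega/2}\,\|\Delta\|$.

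By Eq. (17) this is at most $\eta\sqrt A$. By Eqs. (18) and (19) it is also at most $\eta(1+\kappa)^2\sqrt{A_1}$. Applying Eq. (19) to the first term, we conclude that

$$(1+\kappa)^{-2}\sqrt{A_1}-\eta\sqrt A\;\le\;\sqrt A\;\le\;(1+\kappa)^2(1+\eta)\sqrt{A_1}.$$

This proves Theorem 2(c). ∎

### E. Bounds on the entanglement

#### 1. Entropies of the finite array

Up to local unitaries, a bipartite pure fermionic Gaussian state is a product of pairs $\sqrt{1-p_i}\,|00\rangle+\sqrt{p_i}\,|11\rangle$ and unentangled modes [25]. Let $F$ be the block of the Majorana covariance matrix that connects the two parts. Its nonzero singular values are $\sqrt{\mu_i}$, each appearing twice, with $\mu_i=4p_i(1-p_i)$. The rings $j<0$ are described by $\alpha_1,\dots,\alpha_{2N}$, so this decomposition applies to $\rho$.

Each pair contributes at least $\mu_i\ln2$ to the von Neumann entropy. Its Rényi-2 entropy is $-\ln(1-\mu_i/2)$, which lies between $\mu_i/2$ and $\mu_i/2+\mu_i^2/5$. In terms of Schatten norms,

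$$-\mathrm{Tr}\,\rho\ln\rho\ge\frac{\ln2}2\|F\|_2^2,\qquad\frac{\|F\|_2^2}4\le-\ln\mathrm{Tr}\,\rho^2\le\frac{\|F\|_2^2}4+\frac{\|F\|_4^4}{10}.\tag{20}$$

Up to conjugation by the real orthogonal matrix $e^{-ih_0t}$, the matrix $\langle i\alpha_m\beta_{m'}\rangle$ equals $(1-2\,\mathrm{Re}P)-2K$. The first term is plus or minus the projector onto the zero mode. The block $F$ is obtained from this matrix by deleting the row of $\alpha_0$ and adding a column for it, each of length at most one. Hence the Schatten norms of $F$ and $2K$ differ by at most $3$.

By subsection B, $\mathrm{Tr}K^2$ and $\mathrm{Tr}K^4$ converge in the wide-band limit. There, $2K=(P+\Delta)-(P-\bar\Delta)$ is a difference of two projections, so $\|K\|_\infty\le1/2$. Since $0\le\varepsilon\le\kappa\Gamma$, we also have $\|[\varepsilon,P]\|_\infty\le\kappa\Gamma/2$, and Eq. (14) gives $\|K\|_\infty\le\kappa$. Therefore

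$$\mathrm{Tr}K^2+1.6\,\mathrm{Tr}K^4\le c_+\mathrm{Tr}K^2.\tag{21}$$

#### 2. From $n$ periods to one period

Let $K_n$ belong to the protocol with $n$ periods, which occupy $I=[0,nT]$, and let $K$ now denote the periodic kernel. Uniformly in $n$, $|D(s,s')|\le\mathrm{const}/(1+|s-s'|)$. By Eq. (14) and the exponential decay of $g$, the kernels $K_n$ and $K$ obey a bound of the same form. Let $d(t)$ be the distance from $t$ to the nearer endpoint of $I$. There are three cases.

- If $t,t'\in I$, the difference $K_n-K$ comes only from $s<0$ or $s'<0$. Its bound gains a factor $e^{-\Gamma d(t)/2}+e^{-\Gamma d(t')/2}$.
- If $t,t'\notin I$, the bound on $K_n$ gains the same factor, because $D$ vanishes unless $s$ or $s'$ lies in $[-T,(n+1)T]$.
- If exactly one of $t,t'$ lies in $I$, the squared kernels integrate to $O(\ln n)$.

The first two cases give corrections of order one. Hence $\mathrm{Tr}K_n^2=n\|K\|^2+O(\ln n)$, and Eqs. (20) and (21) yield

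$$\|K\|^2\le\mathcal E_2\le c_+\|K\|^2,\qquad\mathcal E_1\ge(2\ln2)\|K\|^2.\tag{22}$$

Since $\|K\|\le\|\Delta\|$, Eq. (17) proves the upper bound in Eq. (10).

#### 3. Lower bound on $K$

It remains to show that the real part of $\Delta$ cannot be much smaller than $\Delta_1$. Set $B=g_0\varepsilon$, a real operator with $\|B\|_\infty\le\kappa$. Then $g=(1+iB)^{-1}g_0$. Both $1+iB$ and its complex conjugate are invertible, and so is their product $1+B^2$. Define the real operator $Y$ by

$$\Delta_1=(1+B^2)\,Y\,(1+B^2)^\dagger.$$

Equation (14) becomes $\Delta=(1-iB)Y(1+iB^\dagger)$. Its real part is

$$K=Y+X,\qquad X=BYB^\dagger.$$

Let $Z=BY$, so that $\varepsilon Y=(\partial_t+\Gamma)Z$ and $Z\varepsilon=X(\partial_t+\Gamma)^\dagger$. We pair $Y$ and $X$ with $\varepsilon Z\varepsilon$ in the real inner product $\langle X_1,X_2\rangle=\mathrm{tr}\,X_1^\dagger X_2$. The condition $|Q|\le e$ ensures $\varepsilon\ge0$, and $\partial_t$ is antisymmetric. Hence

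$$\langle\varepsilon Z\varepsilon,Y\rangle=\langle Z\varepsilon,(\partial_t+\Gamma)Z\rangle=\Gamma\|Z\varepsilon^{1/2}\|^2,$$

$$\langle\varepsilon Z\varepsilon,X\rangle=\langle\varepsilon X(\partial_t+\Gamma)^\dagger,X\rangle=\Gamma\|\varepsilon^{1/2}X\|^2\ge0.$$

Adding the two lines and using the Cauchy–Schwarz inequality gives

$$\Gamma\|Z\varepsilon^{1/2}\|^2\le\langle\varepsilon Z\varepsilon,K\rangle\le(\kappa\Gamma)^{3/2}\|Z\varepsilon^{1/2}\|\,\|K\|.$$

Consequently,

$$\|X\|=\|Z\varepsilon g_0^\dagger\|\le\frac{(\kappa\Gamma)^{1/2}}\Gamma\|Z\varepsilon^{1/2}\|\le\kappa^2\|K\|.$$

Thus $\|Y\|\le(1+\kappa^2)\|K\|$ and $\|\Delta_1\|\le(1+\kappa^2)^3\|K\|$, with no restriction on $\kappa$. Equation (18) and Theorem 2(c) now give

$$\|K\|^2\ge\frac{2A_1}{\Omega\,\bar\ell\,(1+\kappa^2)^6}\ge c_-\frac{2A}\Omega.$$

Together with Eq. (22), this proves Eq. (10).

#### 4. Sinusoidal inputs

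For $Q=Q_{\max}\sin\omega t$, set $a=\pi Q_{\max}/2e\le\pi/2$. Then $\Omega=2\omega$ and $\varepsilon_\ell=\kappa\Gamma\,\mathsf J_{2\ell}(a)$, where $\mathsf J$ denotes a Bessel function. We use the bounds $|\mathsf J_m(a)|\le(a/2)^m/m!$ and $\mathsf J_2(a)\ge(a^2/8)(1-a^2/12)$.

The first gives $\sum_{\ell\ge1}\sqrt\ell\,|\mathsf J_{2\ell}|<0.332$, so $\eta<\kappa$ and $\Lambda<(1+\kappa)^6$. Together they give

$$\bar\ell-1\le\sum_{\ell\ge2}\ell(\ell-1)\,\frac{\mathsf J_{2\ell}^2}{\mathsf J_2^2}<0.01,$$

and this sum vanishes as $a\to0$. Equation (11) follows, which completes the proof of Theorem 3. ∎

## Data Availability

All results are analytical, and no data were generated.
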